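\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\mer}{\mathsf{m}}
\newcommand{\Tor}{\mathcal{I}}
\newcommand{\aug}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{The Goussarov--Habiro theorem fails for the loop filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Ohtsuki's problem list, Habiro put forward the statement that two knots are related by null clasper surgeries of degree $d$ exactly when their loop finite type invariants of degree less than $d$ agree. We show that this is false for every $d\geq2$, and that it stays false if one allows invariants up to any higher fixed degree. We give counterexamples in $S^3$ at every step of the filtration, and counterexamples that all lie in one $S$-equivalence class.
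\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{knot} is a pair $(M,K)$, where $M$ is an oriented integral homology $3$-sphere and $K\subset M$ is an oriented knot. We often omit $M$, and we write $X$ for the exterior of $K$. A \emph{tree clasper of degree $k\geq1$} in $X$ is an embedded framed tree with $k$ trivalent vertices, whose $k+2$ ends carry framed circles called \emph{leaves}. Surgery along it replaces a handlebody by a homology handlebody, in which the meridian of each leaf is an iterated commutator of the other leaves. A clasper of degree one is called a \emph{$Y$-clasper}; the corresponding surgery is modelled on the Borromean rings \cite{Matveev,GGP}. A clasper is \emph{null} if all of its leaves are null-homologous in $X$.

Null claspers give two ways of saying that knots are close. The geometric one is \emph{$\HL_k$-equivalence}, generated by homeomorphisms and by surgeries along null tree claspers of degree $k$. For $k=1$ this is $S$-equivalence \cite{NS,GR}. The algebraic one is due to Garoufalidis and Rozansky \cite{GR}. An invariant $v$ with values in an abelian group has \emph{loop degree at most $n$} if
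\begin{equation}\label{eq:fti}
 \sum_{S\subseteq\{0,\dots,n\}}(-1)^{|S|}\,v(K_S)=0
\end{equation}
for every knot $K$ and all disjoint null $Y$-claspers $Y_0,\dots,Y_n$ in its exterior. Here $K_S$ is the result of surgery along the $Y_i$ with $i\in S$. This \emph{loop filtration} is the topological counterpart of the expansion of the Kontsevich integral by the number of loops.

For Vassiliev invariants, Goussarov \cite{Goussarov} and Habiro \cite{Habiro} proved that the analogous geometric and algebraic notions coincide. In \cite[\S2.10]{Ohtsuki} Habiro put forward the following version for the loop filtration.

\smallskip
\noindent$(\mathsf{GH}_d)$ \emph{Two knots are $\HL_d$-equivalent if and only if all invariants of loop degree less than $d$, with values in all abelian groups, agree on them.}
\smallskip

\noindent
The ``only if'' direction is standard clasper calculus, and $(\mathsf{GH}_1)$ holds by definition. No proof of the converse for $d\geq2$ is given in \cite{Ohtsuki}, and we know of no later proof or counterexample.

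\subsection{The main results}
We show that the converse fails by an arbitrarily large margin. Call two knots \emph{$n$-indistinguishable} if every invariant of loop degree at most $n$, with values in any abelian group, agrees on them.

\begin{thm}\label{thm:A}
For all $d,n,r\geq1$ there are knots $L_0,\dots,L_r$ in $S^3$ such that any two of them are
\begin{enumerate}
\item $\HL_d$-equivalent,
\item $n$-indistinguishable,
\item not $\HL_{d+1}$-equivalent.
\end{enumerate}
\end{thm}

The Alexander modules of these knots grow with $n$. One could still hope for a positive answer in each $S$-equivalence class separately, with a bound on the degree that depends on the class. Our second result rules this out.

\begin{thm}\label{thm:B}
Let $K_*$ be the connected sum of the figure-eight knot and two copies of its $(2,1)$-cable. For every $n\geq1$ there are two fibred knots in homology spheres, both $S$-equivalent to $K_*$, which are $n$-indistinguishable but not $\HL_2$-equivalent.
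\end{thm}

\begin{rem}
Both theorems use the same obstruction. It counts representations of the knot group into $P\rtimes\Z$, where $P$ is a finite nilpotent group. Such a count sees a tree clasper through the iterated Lie bracket that the tree describes. The reasons for indistinguishability differ: in Theorem~\ref{thm:A} the reason is combinatorial, and in Theorem~\ref{thm:B} it is arithmetic.
\end{rem}

\begin{rem}
In both theorems the knots depend on $n$. We do not produce a pair that is $n$-indistinguishable for all $n$. Our obstruction is trivial for knots with Alexander polynomial one, so we say nothing about that class. The Goussarov--Habiro conjecture for string links and homology cylinders is also not affected.
\end{rem}

\subsection{Consequences}

\begin{cor}\label{cor:GH}
The statement $(\mathsf{GH}_d)$ is false for every $d\geq2$. Moreover, for $d\geq2$ there is no $n$ such that $n$-indistinguishable knots are always $\HL_d$-equivalent. This remains true if one considers only knots in $S^3$, or only knots $S$-equivalent to $K_*$.
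\end{cor}

By \cite{GR}, the part of the Kontsevich integral of Euler degree $n$ has loop degree at most $n$. A connected diagram with $g\geq1$ loops has Euler degree $2g-2$. We obtain the following, where $\pi'$ is the commutator subgroup of the knot group $\pi$, and $\gamma_k$ denotes the lower central series.

\begin{cor}\label{cor:loops}
For every $n$ there are $S$-equivalent knots in $S^3$ whose Kontsevich integrals agree in all Euler degrees up to $n$, but whose groups $\pi/\gamma_3\pi'$ admit no isomorphism matching the meridians.
\end{cor}

\subsection{Related work}

\subsubsection*{The loop filtration}
Universal rational invariants for null surgeries were studied by Garoufalidis and Rozansky \cite{GR}, Garoufalidis and Kricker \cite{GK}, and Moussard \cite{Moussard}. In Moussard's description of the graded spaces, automorphisms of the Blanchfield module give relations between diagrams. Such automorphisms are also behind Theorem~\ref{thm:B}.

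\subsubsection*{Three-manifolds}
The closest earlier work is Massuyeau's \cite{Massuyeau}. He observed that the analogue of $(\mathsf{GH}_d)$ fails for closed $3$-manifolds in low degree. He also proved a weak form for homology cylinders: invariants up to some larger degree do detect $Y_d$-equivalence. Corollary~\ref{cor:GH} says that even this weak form fails for the loop filtration.

\subsubsection*{Techniques}
Comparing one long cycle with several shorter ones is a classical device in finite model theory, see Fagin \cite{Fagin}. Making finite type invariants agree by means of families of independent local moves goes back to Ohyama \cite{Ohyama} and Goussarov. Triangular representations of knot groups go back to Burde \cite{Burde} and de Rham \cite{deRham}. Eisermann \cite{Eisermann} showed that a nonconstant number of representations into a finite group is not a Vassiliev invariant.

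\subsection{Open questions}

The proof of Theorem~\ref{thm:B} uses an automorphism of infinite order of the Alexander module. This suggests two questions.

\begin{question}
Does $(\mathsf{GH}_d)$ hold for knots equipped with an identification of their Blanchfield module with a fixed one?
\end{question}

\begin{question}
Suppose that the automorphism group of a Blanchfield module is finite. In its $S$-equivalence class, is $\HL_d$-equivalence detected by invariants of some bounded loop degree?
\end{question}

\section{Overview and examples}

\subsection{Outline of the proofs}

\textbf{Step 1.} In Section~\ref{sec:prelim} we attach a number $\Rep_\theta(K)$ to a knot $K$ and an automorphism $\theta$ of a finite group of nilpotency class at most $d+1$. This number is an invariant of $\HL_{d+1}$-equivalence, and is multiplicative under connected sum.

\textbf{Step 2.} In Section~\ref{sec:necklaces} we arrange $m$ null claspers of degree $d$ in a cycle, and obtain a \emph{necklace knot} $N_m\subset S^3$. If any one clasper is left out, the necklace opens up into a chain. Hence an invariant of loop degree less than $m$ cannot tell $N_{2m}$ from $N_m\#N_m$. On the other hand,
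\[
 \Rep_\theta(N_m)=p^m\,\Tr A^m
\]
for a prime $p$ and a real symmetric matrix $A$ of rank at least two. For even $m$ this separates the two knots.

\textbf{Step 3.} In Section~\ref{sec:monodromy} we compose the monodromy of $K_*$ with elements $\tau$ of the Torelli group. An invariant of bounded loop degree is a polynomial function of $\tau$, and it is unchanged when $\tau$ is conjugated by the monodromy of the figure-eight summand. It is therefore unchanged by a whole algebraic torus. A suitable rational point of this torus changes the $11$-adic valuation of a coefficient of the Johnson homomorphism, and $\Rep_\theta$ detects that valuation.

\subsection{An example}

Let $d=1$ and $p=17$. Then $N_m$ is obtained by $m$ Borromean surgeries from a connected sum of $m$ stevedore knots and $m$ copies of another twist knot. The $i$-th surgery has one leaf on each of the stevedore summands $i$ and $i+1$, and one on the $i$-th twist knot. The matrix $A$ is indexed by $\F_p^2$. Its entry $A(a,b)$ is $1$ if $\det(a,b)=0$, and $0$ otherwise. Its nonzero eigenvalues are $p-1$, with multiplicity $p$, and the two roots of $x^2-px-p(p-1)$. Thus $\Tr A^4<(\Tr A^2)^2$, and the knots $N_4$ and $N_2\#N_2$ contradict $(\mathsf{GH}_2)$.

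\section{Preliminaries}\label{sec:prelim}

In Section~\ref{subsec:claspers} we recall two facts about claspers. In Section~\ref{subsec:rep} we define $\Rep_\theta$, and in Section~\ref{subsec:twisted} we record the twisted homology that is needed to compute it.

\subsection{Null claspers}\label{subsec:claspers}

We refer to \cite{Habiro,GGP} for clasper calculus. Replacing each inner edge of a tree clasper of degree $k$ by a Hopf-linked pair of leaves gives $k$ disjoint $Y$-claspers with the same surgery. These are null if the tree clasper is.

\begin{lem}\label{lem:bracket}
Let $v$ have loop degree at most $n$. Let $G_1,\dots,G_s$, with $s>n$, be disjoint, where each $G_i$ is a union of disjoint null tree claspers. Then the alternating sum of $v$ over the surgeries along all subfamilies of $\{G_1,\dots,G_s\}$ is zero.
\end{lem}
\begin{proof}
Replace $G_i$ by null $Y$-claspers $Y_{i1},Y_{i2},\dots$, and write disjoint surgeries multiplicatively. Then $1-G_i=\sum_jY_{i1}\cdots Y_{i,j-1}(1-Y_{ij})$. Multiplying over $i$ expresses our sum through sums of the form \eqref{eq:fti}, since null claspers stay null after null surgeries.
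\end{proof}

Let $T$ be a tree clasper of degree $k$, let $H$ be its regular neighbourhood, and let $H_T$ be the result of surgery on $H$. Choose standard generators $\alpha_\ell,\beta_\ell$ of $\pi_1\partial H$, indexed by the leaves, so that $\alpha_\ell$ is a meridian of the leaf $\ell$ and $\beta_\ell$ runs once along it. Rooting $T$ at $\ell$ defines an iterated commutator $w_\ell(\beta)$ of length $k+1$ in the remaining $\beta$'s. The next lemma is well known, see \cite{Habiro,GL}.

\begin{lem}\label{lem:tree}
The map from the free group on the $\beta_\ell$ to $\pi_1H_T$ is an isomorphism on all lower central quotients. Moreover, $\alpha_\ell\equiv w_\ell(\beta)^{\pm1}$ modulo $\gamma_{k+2}\pi_1H_T$.
\end{lem}
\begin{proof}
The manifold $H_T$ is a homology handlebody, and the $\beta_\ell$ form a basis of its first homology \cite{Matveev}. So the first claim follows from Stallings' theorem \cite{Stallings}.

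For $k=1$ the manifold $H_T$ is the exterior of the Borromean tangle. In it, each $\alpha_\ell$ is a commutator of conjugates of the other two $\beta$'s or their inverses. For $k>1$ break $T$ into $Y$-claspers. In each Hopf-linked pair, the longitude of one leaf is conjugate to a meridian of the other. Start at $\ell$ and substitute outwards along the tree. This writes $\alpha_\ell$ as a commutator of the shape $w_\ell$, whose entries are congruent modulo $\gamma_2$ to the $\beta$'s or their inverses.
\end{proof}

From now on we absorb the sign into $w_\ell$.

\subsection{Counting representations}\label{subsec:rep}

Let $P$ be a finite group with $\gamma_{d+2}P=1$, and let $\theta$ be an automorphism of $P$. Form the group $P\rtimes\langle t\rangle$, where $t$ has infinite order and $tgt^{-1}=\theta(g)$. Fix a based meridian $\mer$ of $K$, and write $\varepsilon$ for the linking number with $K$.

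\begin{defn}
Let $E\subseteq X$ be a connected submanifold containing $\mer$. A homomorphism $\rho\colon\pi_1E\to P\rtimes\langle t\rangle$ is \emph{admissible} if $\rho(\mer)=t$ and $\rho(g)\in P\,t^{\varepsilon(g)}$ for all $g$. Let $\Rep_\theta(K)$ be the number of admissible homomorphisms on $\pi_1X$.
\end{defn}

All based meridians are conjugate, so this number is a knot invariant. The group of a connected sum is an amalgam over the meridian, so
\begin{equation}\label{eq:mult}
 \Rep_\theta(K\#K')=\Rep_\theta(K)\,\Rep_\theta(K').
\end{equation}

\begin{lem}\label{lem:rep}
Consider disjoint null tree claspers of degree at least $d$ in $X$, and let $E$ be the complement of their neighbourhoods. Restriction to $E$ identifies the admissible homomorphisms of the surgered knot with those admissible homomorphisms $\rho$ on $\pi_1E$ for which
\begin{equation}\label{eq:cond}
 \rho(\alpha_\ell)=w_\ell(\rho(\beta))\quad\text{for every leaf }\ell\text{ of every clasper.}
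\end{equation}
In particular, surgery along a null tree clasper of degree greater than $d$ does not change $\Rep_\theta$.
\end{lem}
\begin{proof}
Since the claspers are null, an admissible homomorphism sends each $\pi_1H_T$ into $P$, and so kills $\gamma_{d+2}\pi_1H_T$. By Lemma~\ref{lem:tree}, a homomorphism $\pi_1H_T\to P$ is the same as a free choice of images of the $\beta_\ell$, and it then sends $\alpha_\ell$ to $w_\ell$ of these images. The first claim follows from van Kampen's theorem.

If the degree exceeds $d$, then $w_\ell$ is trivial on $P$. In this case \eqref{eq:cond} says precisely that $\rho$ extends over $X$.
\end{proof}

\subsection{Twisted homology}\label{subsec:twisted}

Let $p$ be a prime and $\xi\in\F_p\setminus\{0,1\}$. Write $\F_p(\xi)$ for $\F_p$ with $g\in\pi_1X$ acting by $\xi^{\varepsilon(g)}$. Every class in $H^1(X;\F_p(\xi))$ contains exactly one cocycle that vanishes on $\mer$. We call such cocycles \emph{normalised}.

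Suppose that $K$ is a connected sum of knots $J_i$, and that the Alexander module of $J_i$ is cyclic, generated by a null-homologous curve $\eta_i$. The group $H_1(X;\F_p(\xi))$ is obtained from the Alexander module of $K$ by specialising the variable. Therefore:
\begin{equation}\label{eq:basis}
\begin{minipage}{0.85\linewidth}
the classes $[\eta_i]$ with $\Delta_{J_i}(\xi)=0$ in $\F_p$ form a basis of $H_1(X;\F_p(\xi))$, and the other $[\eta_i]$ vanish.
\end{minipage}
\end{equation}
Alexander polynomials are symmetric, so $H^1(X;\F_p(\xi))$ has the same dimension. The torus $\partial X$ has no homology with these coefficients. Hence Poincar\'e duality gives $H^2(X;\F_p(\xi))\cong H_1(X;\F_p(\xi))$.

\section{Necklaces}\label{sec:necklaces}

In Section~\ref{subsec:construction} we construct the knots $N_m$. We compare their finite type invariants in Section~\ref{subsec:local}, and count their representations in Section~\ref{subsec:count}.

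\subsection{The construction}\label{subsec:construction}

Fix $d\geq1$ and a prime $p>4^{d+1}$, and put $\mu=2^{d+1}\in\F_p$. For $a\in\Z$, the twist knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&a\end{smallmatrix}\right)$ has cyclic Alexander module and Alexander polynomial $a(t-1)^2+t$. Let $J$ be this knot for $a=-2$. Let $J'$ be this knot for some $a\equiv-\mu/(\mu-1)^2 \pmod p$. The roots of $\Delta_J$ in $\F_p$ are $2^{\pm1}$, and those of $\Delta_{J'}$ are $\mu^{\pm1}$. Since $2^j\neq1$ in $\F_p$ for $1\leq j\leq2d+2$, we have for $1\leq k\leq d+1$:
\begin{equation}\label{eq:roots}
 2^k\neq1,\qquad \Delta_J(2^k)=0\iff k=1,\qquad \Delta_{J'}(2^k)=0\iff k=d+1.
\end{equation}

A \emph{block} is the cylinder $D^2\times[0,1]$ together with its axis, in which we tie knots inside disjoint balls $B_0,\dots,B_d$. We tie $J$ in each of $B_0,\dots,B_{d-1}$, and $J'$ in $B_d$. In $B_j$ choose a null-homologous curve $\eta_j$ that generates the Alexander module of the corresponding knot. After crossing changes of $\eta_j$ with itself, we may assume that it bounds an embedded disc in $B_j$. This disc meets the knot. Give $\eta_j$ the framing of the disc. Replace $\eta_0$ and its disc by two parallel copies, with boundaries $\eta^+$ and $\eta^-$.

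Now stack two blocks. Let $T$ be a tree clasper of degree $d$ whose leaves are $\eta^+,\eta_1,\dots,\eta_d$ in the first block and $\eta^-$ in the second. Choose its shape so that, rooted at $\eta_d$, it describes the bracket
\begin{equation}\label{eq:shape}
 [\dots[[\eta^+,\eta^-],\eta_1],\dots,\eta_{d-1}].
\end{equation}
Choose its edges to miss the interiors of all the discs and to cross the wall between the two blocks once. By general position, $T$ is disjoint from its translate by one block.

The union of $T$ with the discs of its leaves has a ball as a neighbourhood. Surgery along $T$ turns this ball into a ball again \cite[Prop.~3.3]{Habiro}. So it may be viewed as a change of the knot inside that ball.

\begin{defn}
For $m\geq2$, glue $m$ blocks cyclically, and embed the resulting solid torus in $S^3$ as an unknotted one. This gives the knot $(J^{\#d}\#J')^{\#m}$, together with disjoint null claspers $T_i$ for $i\in\Z/m$, where $T_i$ is the copy of $T$ that joins the blocks $i$ and $i+1$. The \emph{necklace knot} $N_m\subset S^3$ is the result of surgery along all $T_i$.

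For $j\geq0$, the \emph{chain knot} $C_j$ is the long knot obtained from a stack of $j+1$ blocks by surgery along the $j$ claspers that join them.
\end{defn}

\subsection{Finite type invariants of necklaces}\label{subsec:local}

\begin{prop}\label{prop:local}
Let $m\geq2$, let $m_1,\dots,m_s$ be positive multiples of $m$, and let $v$ have loop degree less than $m$. Then $v(N_{m_1}\#\cdots\#N_{m_s})$ depends only on $v$ and on the sum $b=m_1+\dots+m_s$.
\end{prop}
\begin{proof}
Our knot is obtained from $(J^{\#d}\#J')^{\#b}$ by surgery along $b$ disjoint null claspers. Let $\Gamma$ be the graph whose vertices are the blocks and whose edges are these claspers. It is a union of cycles of lengths $m_1,\dots,m_s$. Reduction of indices modulo $m$ makes it a $(b/m)$-sheeted cover of the cycle $\Gamma_0$ of length $m$.

For a set $U$ of edges of $\Gamma$, let $K_U$ be the result of surgery along $U$. By inclusion--exclusion,
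\[
 v(N_{m_1}\#\cdots\#N_{m_s})=\sum_S\sum_{U\subseteq S}(-1)^{|S\setminus U|}v(K_U),
\]
where $S$ runs over all sets of edges. By Lemma~\ref{lem:bracket} the inner sum vanishes when $|S|\geq m$. So the value equals
\begin{equation}\label{eq:expand}
 \sum_{|U|<m}c(|U|)\,v(K_U),\qquad c(u)=\sum_{j=u}^{m-1}(-1)^{j-u}\binom{b-u}{j-u}.
\end{equation}

Let $|U|<m$. The graph with all vertices of $\Gamma$ and edge set $U$ is a union of paths, and a path may be a single vertex. After surgery along $U$, each wall that belongs to an edge outside $U$ still meets the knot in one point. Hence $K_U$ is the connected sum of one chain knot $C_j$ for each path with $j$ edges.

Group the terms of \eqref{eq:expand} by the image $\bar U$ of $U$ in $\Gamma_0$. For each possible $\bar U$, pick an edge $e$ of $\Gamma_0$ outside it. Over the path $\Gamma_0\setminus e$ the cover is trivial, with $b/m$ sheets. So the collection of pairs $(|U|,K_U)$ lying over $\bar U$, with multiplicities, depends only on $\bar U$ and $b$. The same is then true of their contribution to \eqref{eq:expand}.
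\end{proof}

\subsection{Representations of necklaces}\label{subsec:count}

Let $P$ be the group of upper unitriangular matrices of size $d+2$ over $\F_p$. Let $\theta$ multiply the $k$-th superdiagonal by $2^k$, so that it acts on $\gamma_kP/\gamma_{k+1}P$ by $2^k$. The group $Z=\gamma_{d+1}P\cong\F_p$ is central, and $\theta$ acts on it by $\mu$. Identify $P/\gamma_2P$ with the space $V\cong\F_p^{d+1}$ of matrices supported on the first superdiagonal. As $p>d+1$, the exponential $\exp\colon V\to P$ is defined.

For $a,b\in V$ put
\[
 A(a,b)=\#\big\{(q_1,\dots,q_{d-1})\in V^{d-1}:\ [\dots[[a,b],q_1],\dots,q_{d-1}]=0\big\},
\]
where the brackets are those of matrices. For $d=1$ this is $1$ or $0$, according to whether $[a,b]$ vanishes.

\begin{lem}\label{lem:A}
For even $m\geq2$ we have $0<\Tr A^{2m}<(\Tr A^m)^2$.
\end{lem}
\begin{proof}
The real matrix $A$ is symmetric, and its row and column indexed by $0$ are constant with value $|V|^{d-1}$. Write $E_{ij}$ for the matrix units. Taking $q_i=E_{i+2,i+3}$ shows that $A(E_{12},E_{23})<|V|^{d-1}$. So $A$ has rank at least two, and hence at least two nonzero real eigenvalues, counted with multiplicity. Their $m$-th powers are positive, and the claim follows.
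\end{proof}

\begin{prop}\label{prop:count}
We have $\Rep_\theta(N_m)=p^m\,\Tr A^m$.
\end{prop}
\begin{proof}
Let $X$ be the exterior of $(J^{\#d}\#J')^{\#m}$. Let $H$ be the union of the neighbourhoods of the claspers, and let $E$ be the closure of $X\setminus H$. By Lemma~\ref{lem:rep} we have to count the admissible $\rho$ on $\pi_1E$ that satisfy \eqref{eq:cond}.

\emph{The reduction modulo $Z$.} On each summand $J$, let $c$ be the normalised cocycle with values in $\F_p(2)$ that takes the value $1$ on the chosen generating curve. Suppose that we are given $\mathbf a\in V^{md}$, that is, one vector $a$ for each summand $J$. Define an admissible homomorphism $\rho_{\mathbf a}$ on $\pi_1X$ by
\[
 \rho_{\mathbf a}(g)=\exp(c(g)a)\,t^{\varepsilon(g)}\ \text{ on a summand }J,\qquad
 \rho_{\mathbf a}(g)=t^{\varepsilon(g)}\ \text{ on a summand }J'.
\]
We claim that every admissible homomorphism $\pi_1X\to(P/Z)\rtimes\langle t\rangle$ is the reduction of exactly one $\rho_{\mathbf a}$. Modulo $\gamma_2P$ such a homomorphism is a normalised cocycle with values in $V\otimes\F_p(2)$. By \eqref{eq:basis} and \eqref{eq:roots} these cocycles correspond bijectively to the tuples $\mathbf a$. Now let $2\leq k\leq d$. Two admissible homomorphisms that agree modulo $\gamma_kP$ differ, modulo $\gamma_{k+1}P$, by a normalised cocycle with values in a sum of copies of $\F_p(2^k)$. This cocycle is zero by \eqref{eq:basis} and \eqref{eq:roots}. The claim follows.

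The right-hand side of \eqref{eq:cond} lies in $Z$. Thus the reduction of $\rho$ modulo $Z$ kills all $\alpha_\ell$ and factors through $\pi_1X$. It follows that $\rho=z\cdot\rho_{\mathbf a}$ for a unique $\mathbf a$ and a unique normalised cocycle $z$ on $\pi_1E$ with values in $Z=\F_p(\mu)$. Condition \eqref{eq:cond} becomes
\[
 z(\alpha_\ell)=y_\ell,\qquad\text{where } y_\ell=w_\ell(\rho_{\mathbf a}(\beta))\in Z.
\]

\emph{The obstruction to lifting.} All coefficients are now in $\F_p(\mu)$, and they are untwisted on $H$. Excision and duality give $H^1(X,E)\cong H_2(H)=0$ and $H^2(X,E)\cong H_1(H)$. So the sequence of the pair $(X,E)$ reads
\[
 0\longrightarrow H^1(X)\longrightarrow H^1(E)\longrightarrow H_1(H)\longrightarrow H_1(X).
\]
Here $H^1(E)\to H_1(H)$ sends $[z]$ to $\sum_\ell\pm z(\alpha_\ell)\beta_\ell$, and the last map is induced by inclusion. Therefore a cocycle $z$ with the required values exists if and only if $\sum_\ell\pm y_\ell[\beta_\ell]=0$ in $H_1(X)$. In that case there are $|H^1(X)|=p^m$ normalised ones.

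By \eqref{eq:basis} and \eqref{eq:roots}, the class $[\beta_\ell]$ vanishes unless $\ell$ is one of the $m$ leaves $\eta_d$, and these $m$ classes form a basis. So the condition is that $y_\ell=0$ for the leaf $\eta_d$ of each clasper.

\emph{The count.} The element $y_\ell$ is a commutator of length $d+1$. It depends only on the images of its entries in $V$, and it equals their Lie bracket. For a leaf on a summand $J$, the image of $\rho_{\mathbf a}(\beta)$ in $V$ is a nonzero scalar times the vector assigned to that summand; the scalar depends on the basing and the orientation. Write $a_i,q_{i,1},\dots,q_{i,d-1}$ for the vectors assigned to the balls $B_0,\dots,B_{d-1}$ of the block $i$. By \eqref{eq:shape}, the condition for $T_i$ is
\[
 [\dots[[a_i,a_{i+1}],q_{i,1}],\dots,q_{i,d-1}]=0.
\]
The number of solutions is $\sum_{(a_i)}\prod_{i\in\Z/m}A(a_i,a_{i+1})=\Tr A^m$.
\end{proof}

\section{Twisting a monodromy}\label{sec:monodromy}

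In Section~\ref{subsec:family} we define knots $K_\tau$ that are $S$-equivalent to $K_*$. In Section~\ref{subsec:valuation} we extract an invariant of $\HL_2$-equivalence from the Johnson homomorphism of $\tau$. In Section~\ref{subsec:rescale} we change this invariant without changing any invariant of loop degree at most $n$.

\subsection{The family}\label{subsec:family}

The fibre surface $\Sigma$ of $K_*$ has genus five. It is the boundary connected sum of the fibres $\Sigma_1,\Sigma_2$ of the two cables and the fibre $\Sigma_3$ of the figure-eight knot. The monodromy is $\varphi=\varphi_1\varphi_2\varphi_3$, with $\varphi_i$ supported in $\Sigma_i$. Put $\psi=\varphi_3$, which commutes with $\varphi$.

From now on write $H=H_1(\Sigma)=H_{(1)}\oplus H_{(2)}\oplus H_{(3)}$, where $H_{(i)}=H_1(\Sigma_i)$. Let $g=(1+\sqrt5)/2$ and $u=g^2$. The characteristic polynomial of $\varphi$ on $H_{(1)}$ and on $H_{(2)}$ is $t^4-3t^2+1$, with roots $\pm g^{\pm1}$. On $H_{(3)}$ it is $t^2-3t+1$, with roots $u^{\pm1}$.

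Let $\Tor$ be the Torelli group of $\Sigma$ relative to the boundary. We use the following results of Johnson \cite{Johnson1,Johnson2}.
\begin{itemize}
\item The group $\Tor$ is generated by finitely many bounding pair maps.
\item Let $F=\pi_1\Sigma$, based on the boundary. The formula $\tau(y)\equiv y\cdot j_\tau(y)$ modulo $\gamma_3F$ defines an equivariant homomorphism $\tau\mapsto j_\tau\in\Hom(H,\Lambda^2H)$. Its image is $\Lambda^3H$, embedded by means of the intersection form.
\item This homomorphism induces an isomorphism $H_1(\Tor;\Q)\cong\Lambda^3H\otimes\Q$.
\end{itemize}

For $\tau\in\Tor$ let $K_\tau$ be the binding of the open book with monodromy $\varphi\tau$. It is a fibred knot in a homology sphere. Its group is $F\rtimes\langle\mer\rangle$, where our convention is that $\mer$ acts by $\varphi\tau$.

The mapping cylinder of any element of $\Tor$ is obtained from $\Sigma\times[0,1]$ by surgeries along $Y$-claspers \cite{Habiro,Massuyeau}. Claspers in a collar of a fibre are null. Hence $K_\tau$ is $\HL_1$-equivalent to $K_*$.

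Let $\aug\subset\Z[\Tor]$ be the augmentation ideal, let $\psi$ act on $\Z[\Tor]$ by conjugation, and put
\[
 C=\Z[\Tor]\big/\big(\aug^{n+1}+(\psi-1)\Z[\Tor]\big).
\]
This is a finitely generated abelian group.

\begin{lem}\label{lem:C}
If $\sigma,\tau\in\Tor$ have the same image in $C$, then $K_\sigma$ and $K_\tau$ are $n$-indistinguishable.
\end{lem}
\begin{proof}
Let $v$ have loop degree at most $n$, and extend $\tau\mapsto v(K_\tau)$ linearly. The group $\aug^{n+1}$ is spanned by products $(\tau_0-1)\cdots(\tau_n-1)$. Realise the $\tau_i$ by claspers in disjoint collars of fibres. Then Lemma~\ref{lem:bracket} shows that $v$ vanishes on such a product. Moreover, $\psi\varphi\tau\psi^{-1}=\varphi\cdot\psi\tau\psi^{-1}$, so the knots $K_\tau$ and $K_{\psi\tau\psi^{-1}}$ are homeomorphic. Thus $v$ factors through $C$.
\end{proof}

\subsection{A valuation}\label{subsec:valuation}

Let $p=11$. Embed $\Q(\sqrt5)$ in $\Q_p$ so that $g\equiv4\pmod p$, and let $\nu$ be the $p$-adic valuation. Modulo $p$, the numbers $\pm g^{\pm1}$ are $4,3,7,8$ and the numbers $u^{\pm1}$ are $5,9$. These six residues are distinct.

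For $i=1,2$, let $f_i\colon H\to\Z_p$ generate the functionals that are supported on $H_{(i)}$ and satisfy $f_i\varphi=gf_i$. Let $h\in H_{(3)}\otimes\Z_p$ generate the $u$-eigenspace of $\varphi$. Define
\[
 x\colon\Tor\to\Z_p,\qquad x(\tau)=(f_1\wedge f_2)(j_\tau(h)).
\]
This is a homomorphism. Since $\psi h=uh$ and $f_i\psi=f_i$, it satisfies
\begin{equation}\label{eq:x}
 x(\psi\tau\psi^{-1})=u^{-1}x(\tau).
\end{equation}
It is not zero. Indeed, take $y_i\in H_{(i)}$ such that $f_1(y_1)$, $f_2(y_2)$ and the intersection number $y_3\cdot h$ are nonzero. If $j_\tau=y_1\wedge y_2\wedge y_3$, then $x(\tau)$ is the product of these three numbers, up to sign.

\begin{prop}\label{prop:val}
If $K_\sigma$ and $K_\tau$ are $\HL_d$-equivalent for some $d\geq2$, then $\nu(x(\sigma))=\nu(x(\tau))$.
\end{prop}
\begin{proof}
Fix $e\geq1$ and put $R=\Z/p^e$. Let $P$ be the group of upper unitriangular $3\times3$ matrices over $R$, with centre $Z\cong R$ and $P/Z=V=R^2$. Let $\theta$ multiply the first superdiagonal by $g$ and the corner entry by $u$. We compute $\Rep_\theta(K_\tau)$, which is the number of homomorphisms $\rho\colon F\to P$ with $\rho\,\varphi\tau=\theta\rho$.

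Modulo $Z$ the solutions are the maps $f_1a_1+f_2a_2$ with $a_1,a_2\in V$, because the six residues above are distinct. Define $\rho_0\colon F\to P$ to be $\exp(f_i(\cdot)a_i)$ on $\pi_1\Sigma_i$ for $i=1,2$, and to be trivial on $\pi_1\Sigma_3$. This is a lift of $f_1a_1+f_2a_2$, and it satisfies $\rho_0\varphi=\theta\rho_0$. Every other lift has the form $\rho=z\cdot\rho_0$ with $z\in\Hom(H,Z)$.

On $\gamma_2F/\gamma_3F=\Lambda^2H$ each lift restricts to $\det(a_1,a_2)\,f_1\wedge f_2$. So the equation $\rho\,\varphi\tau=\theta\rho$ becomes
\[
 z\circ(\varphi-u)=-u\,\det(a_1,a_2)\,(f_1\wedge f_2)\circ j_\tau .
\]
The module $H\otimes\Z_p$ is the direct sum of $\Z_ph$ and a submodule on which $\varphi-u$ is invertible. Hence this equation has $p^e$ solutions $z$ if its right-hand side vanishes on $h$, and none otherwise. We conclude that
\[
 \Rep_\theta(K_\tau)=p^e\cdot\#\big\{(a_1,a_2)\in V^2:\ x(\tau)\det(a_1,a_2)=0\text{ in }R\big\}.
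\]
This equals $p^{5e}$ if and only if $\nu(x(\tau))\geq e$. As $\gamma_3P=1$ and $e$ is arbitrary, the claim follows from Lemma~\ref{lem:rep}.
\end{proof}

\subsection{Rescaling}\label{subsec:rescale}

\begin{prop}\label{prop:rescale}
For every $n\geq1$ there are elements of $\Tor$ that have the same image in $C$, and on which $x$ takes nonzero values of different valuations.
\end{prop}
\begin{proof}
Let $\mathcal U=(\Z[\Tor]/\aug^{n+1})\otimes\Q$. This is a finite-dimensional algebra on which $\psi$ acts by an automorphism. Its associated graded algebra is generated by $H_1(\Tor;\Q)\cong\Lambda^3H\otimes\Q$. The eigenvalues of $\psi$ on $H$ are $1$ and $u^{\pm1}$, so all its eigenvalues on $\mathcal U$ are powers of $u$. Write
\[
 \mathcal U\otimes\Q(\sqrt5)=\bigoplus_{k\in\Z}\mathcal U_k,
\]
where $\mathcal U_k$ is the generalised eigenspace for $u^k$. This is a grading of algebras.

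Let $\kappa=(4-g)/(3+g)$. The numerator and denominator are Galois conjugate, and their product is $11$. So $\kappa$ has norm one, and $\nu(\kappa)=1$. Let $\Phi$ be the algebra automorphism that multiplies $\mathcal U_k$ by $\kappa^k$. Galois conjugation exchanges $\mathcal U_k$ with $\mathcal U_{-k}$, and $\kappa$ with $\kappa^{-1}$. Hence $\Phi$ is defined over $\Q$. It has the following properties.
\begin{enumerate}
\item[(a)] It preserves every $\psi$-invariant subspace of $\mathcal U$, because such a subspace is graded after extending scalars.
\item[(b)] We have $\Phi(y)-y\in(\psi-1)\,\mathcal U$ for all $y\in\mathcal U$, because $\psi-1$ is invertible on $\mathcal U_k$ for $k\neq0$.
\item[(c)] We have $x\circ\Phi=\kappa^{-1}x$, where $x$ is extended linearly to $\mathcal U$. This extension exists because $x$ vanishes on $\aug^2$. By \eqref{eq:x} it vanishes on $\mathcal U_k$ for $k\neq-1$.
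\end{enumerate}

The image of $\Tor$ in $\mathcal U$ is a finitely generated unipotent group. By Mal'cev's theory \cite[Ch.~6]{Segal}, the $\Q$-span $\mathfrak g$ of the logarithms of its elements is a Lie algebra, and every element of $\exp\mathfrak g$ has a positive power in the image of $\Tor$. The subspace $\mathfrak g$ is $\psi$-invariant, so $\Phi$ preserves $\exp\mathfrak g$ by (a).

Choose $\tau\in\Tor$ with $x(\tau)\neq0$. After replacing $\tau$ by a positive power, there is $\sigma\in\Tor$ with $\sigma=\Phi(\tau)$ in $\mathcal U$. Let $c_k\in C$ be the class of $(\sigma-1)^k-(\tau-1)^k$. By (b), it vanishes in $C\otimes\Q=\mathcal U/(\psi-1)\,\mathcal U$. So $c_k$ is a torsion element. Let $s$ be $n!$ times the order of the torsion subgroup of $C$. For $1\leq k\leq n$ this order divides $\binom sk=\frac sk\binom{s-1}{k-1}$. Therefore, in $C$ we have
\[
 \sigma^s-\tau^s=\sum_{k=1}^n\binom sk c_k=0.
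\]
Finally, $x(\tau^s)=s\,x(\tau)\neq0$, and $x(\sigma^s)=\kappa^{-1}x(\tau^s)$ by (c). The elements $\sigma^s$ and $\tau^s$ are as required.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose an even number $m>n$. For $0\leq j\leq r$, let $L_j$ be the connected sum of $2^{r-j}$ copies of $N_{2^jm}$. Each $L_j$ is obtained from $(J^{\#d}\#J')^{\#2^rm}$ by surgery along null tree claspers of degree $d$. This gives (1). Proposition~\ref{prop:local} gives (2).

By \eqref{eq:mult} and Proposition~\ref{prop:count},
\[
 \Rep_\theta(L_j)=p^{2^rm}\big(\Tr A^{2^jm}\big)^{2^{r-j}}.
\]
By Lemma~\ref{lem:A} this is strictly decreasing in $j$. Since $\Rep_\theta$ is an invariant of $\HL_{d+1}$-equivalence by Lemma~\ref{lem:rep}, we obtain (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take the two elements of $\Tor$ given by Proposition~\ref{prop:rescale}. The corresponding fibred knots are $\HL_1$-equivalent, and hence $S$-equivalent, to $K_*$. They are $n$-indistinguishable by Lemma~\ref{lem:C}. They are not $\HL_2$-equivalent by Proposition~\ref{prop:val}.
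\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GH}]
For knots in $S^3$, apply Theorem~\ref{thm:A} with $d-1$ in place of $d$. The case $n=d-1$ contradicts $(\mathsf{GH}_d)$. For the class of $K_*$, use the knots from the proof of Theorem~\ref{thm:B}. By Proposition~\ref{prop:val} they are not $\HL_d$-equivalent for any $d\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loops}]
Take $L_0$ and $L_1$ from Theorem~\ref{thm:A} with $d=1$. They are $S$-equivalent and $n$-indistinguishable, so their Kontsevich integrals agree up to Euler degree $n$. An admissible homomorphism sends $\pi'$ into $P$, and here $\gamma_3P=1$. Thus $\Rep_\theta$ depends only on the group $\pi/\gamma_3\pi'$ with its meridian. It takes different values on $L_0$ and $L_1$.
\end{proof}

\end{document}
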